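# Global smooth solutions, uniform bounds and stabilization for the migration–consumption system in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta(u\phi(v))$, $v_t=\Delta v-uv$ with no-flux conditions in a smooth bounded domain of any dimension, without convexity or smallness assumptions. If $\phi$ is bounded near $0$, the solution is global and classical, however strongly $\phi$ degenerates. If $\phi$ is continuous at $0$, every very weak solution equals this solution. If $\phi(\xi)$ behaves like $\xi^\alpha$ near $0$, with any $\alpha\in\mathbb R$, then $u$ is bounded in Hölder norms uniformly in time, and $v$ satisfies a time-independent Harnack inequality and decays exponentially. For every $\alpha>0$, $u$ converges exponentially in Hölder norms.

## 1. Introduction

Let $n\ge1$ and let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. We consider

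$$
\begin{cases}
u_t=\Delta(u\phi(v)),\qquad v_t=\Delta v-uv&\text{in }\Omega\times(0,\infty),\\
\partial_\nu(u\phi(v))=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
(u,v)(0)=(u_0,v_0).
\end{cases}\tag{1.1}
$$

Throughout, $\phi\in C^3((0,\infty))$ is positive, and

$$u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\qquad v_0>0\text{ in }\overline\Omega .$$

A bar over a function denotes its spatial mean, and $m=\bar u_0$. For $\alpha\in\mathbb R$ we use the condition

$$
c\,\xi^\alpha\le\phi(\xi)\le C\xi^\alpha,\qquad|\phi'(\xi)|\le C\xi^{\alpha-1}\qquad\text{for all small }\xi>0, \tag{P$_\alpha$}
$$

with some $c,C>0$. These bounds then hold, with other constants, on every bounded interval $(0,\xi_*]$.

### Previous results

*Degenerate motility.* Winkler [W1] constructed global weak solutions in convex domains of any dimension under (P$_\alpha$) with $0<\alpha\le2$. For $1\le\alpha\le2$, he bounded $\int u\ln u$ uniformly in time. For $\alpha<1$, he obtained this bound on finite time intervals, assuming also that $\phi^{1/\alpha}$ is concave near $0$. Stronger algebraic degeneracies were treated with generalized solutions [W2, W3]. Global classical solutions are known when $n\le2$ and $\phi(0)=0<\phi'(0)$ [W4]. In general dimension, convergence of $u$ to a possibly nonconstant limit is known in weak topologies, for $\alpha\ge1$ [W5] and for $\phi\in C^1([0,\infty))$ with $\phi(0)=0$ [L2].

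*Other motilities.* For smooth $\phi$ with $\phi(0)>0$, global classical solutions are known for small $v_0$ [LZ] and for $n\le2$ [LW]. For $n=3$ there are eventually smooth weak solutions [LW], and in all dimensions weak solutions converge to constants [L1]. For singular motilities, global generalized solutions in all dimensions were constructed in [TW].

*Related systems.* Huang, Li and Wang [HLW] recently proved uniform boundedness and stabilization for $n=2$, $\alpha\ge1$, with an added logistic damping term. Shi, Wang and Yang [SWY] proved global classical solvability in all dimensions, with bounds on finite time intervals, for the nondegenerate system whose first equation is $u_t=\Delta u-\nabla\cdot(u\nabla v)$. Neither result covers (1.1).

To my knowledge, large-data classical solvability of (1.1) for $n\ge3$ has remained open for $\phi(\xi)=\xi^\alpha$, $\alpha\neq0$, and also for general nondegenerate $\phi$.

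### New results

A *classical solution* on $[0,T)$ is a solution with $u\ge0$, $v>0$ and

$$u,v\in C([0,T);W^{1,q}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,T))\quad\text{for all }q<\infty.$$

If $\phi\in C([0,\infty))$, a *very weak solution* is a pair of nonnegative functions $u\in L^1_{loc}(\overline\Omega\times[0,\infty))$, $v\in L^\infty_{loc}(\overline\Omega\times[0,\infty))$ such that

$$
\iint u\big(\eta_t+\phi(v)\Delta\eta\big)=-\int u_0\eta(0),\qquad
\iint v\big(\eta_t+\Delta\eta-u\eta\big)=-\int v_0\eta(0)
$$

for all $\eta\in C_c^\infty(\overline\Omega\times[0,\infty))$ with $\partial_\nu\eta=0$. The weak solutions of [W1] belong to this class.

**Theorem 1 (arbitrary degeneracy).** If $\phi$ is bounded near $0$, then (1.1) has a unique global classical solution. If $\phi\in C([0,\infty))$, every very weak solution coincides with it almost everywhere.

**Theorem 2 (uniform bounds).** Assume (P$_\alpha$) for some $\alpha\in\mathbb R$. Then (1.1) has a unique global classical solution, and

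$$\sup_{t\ge0}\|u(t)\|_{C^\theta(\overline\Omega)}<\infty\qquad\text{for every }\theta\in(0,1).$$

There are $C,\delta>0$ such that, for all $t\ge0$,

$$\max_{\overline\Omega}v(t)\le C\min_{\overline\Omega}v(t),\qquad C^{-1}e^{-mt}\le v(t)\le Ce^{-\delta t}.$$

Moreover, $|\nabla v|\le Cv$ for $t\ge1$.

**Theorem 3 (large time).** Assume (P$_\alpha$) and let $\theta\in(0,1)$.

(a) If $\alpha>0$, then $u(t)$ converges exponentially in $C^\theta(\overline\Omega)$ to a function $u_\infty\ge0$ of mean $m$. Let $\lambda>0$ be the principal Neumann eigenvalue of $-\Delta+u_\infty$. Then $e^{\lambda t}v(t)$ converges uniformly to a positive eigenfunction for $\lambda$. If $\|v_0\|_\infty\le1$, then

$$\|u_\infty-u_0\|_{H^1(\Omega)^*}\le C(\Omega,\phi,u_0)\,\|v_0\|_\infty^{\alpha/2}.$$

In particular, $u_\infty$ is nonconstant if $u_0$ is nonconstant and $v_0$ is small.

(b) If $\alpha\le0$ and $\xi^{-\alpha}\phi(\xi)$ has a limit as $\xi\searrow0$, then $u(t)\to m$ in $C^\theta(\overline\Omega)$.

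Thus the solutions of [W1] are unique, classical and uniformly bounded. Convexity of $\Omega$, the restriction $\alpha\le2$ and the concavity condition are all removed. Theorem 1 also covers degeneracies of infinite order, such as $\phi(\xi)=e^{-1/\xi}$; for those I do not claim bounds uniform in time.

### Method

We use a potential $\psi$ with $\Delta\psi=u-m$ and $\psi_t=u\phi(v)\ge0$. Such potentials are standard in duality arguments and were used for (1.1) by Laurençot [L2]. Comparing the signal with an elliptic potential of $u$ goes back to Fujie and Jiang [FJ] for models with signal production. Lemma 4 is a variant of the Hölder estimate of Bouton, Desvillettes and Dietert [BDD] for solutions increasing in time; we prove it directly.

The main new step is the Harnack inequality for $v$, proved before any $L^p$ bound for $u$ with $p>1$ is available. After a change of time, it makes the first equation uniformly parabolic even though $v\to0$.

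## 2. Preliminaries

Constants $c,C>0$ may depend on $\Omega$, $\phi$, the data and fixed parameters, but not on time. We write $[f]_\theta$ for the spatial Hölder seminorm, $0<\theta\le1$.

### The heat kernel

Let $S_r=e^{r\Delta}$ be the Neumann heat semigroup and $k_r(x,y)$ its kernel. Put $\Gamma_r=\min\{r,1\}^{-n/2}e^{-|x-y|^2/r}$. We use the classical estimates

$$
C^{-1}\Gamma_{r/C}\le k_r\le C\Gamma_{Cr},\qquad|\partial_r^jk_r|\le Cr^{-j}\Gamma_{Cr}\ \ (j=1,2),\qquad\|\nabla S_rf\|_\infty\le Cr^{-1/2}\|f\|_\infty
$$

for $r>0$. See [D1, CK] for the first, [D2] for the second and [W6, Lemma 1.3] for the third. Together with the spectral gap, they give the following.

* **(K1)** There is $L_0\ge2$ such that $k_r\le CL^{n/2}k_{Lr}$ for all $r>0$ and $L\ge L_0$.
* **(K2)** For $r\le1$, $k_r\le Cr^{-n/2}$. For $r\ge1$, $c\le k_r\le C$ and $\big|k_r-|\Omega|^{-1}\big|\le Ce^{-cr}$.
* **(K3)** $\int_\Omega|\partial_r^jk_r(x,y)|\,|x-y|^\theta dy\le Cr^{\theta/2-j}$ for $r>0$, $j=0,1,2$ and $0\le\theta\le1$.
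* **(K4)** $[S_rf]_\theta\le Cr^{-\theta/2}\|f\|_\infty$ for $r>0$ and $0<\theta\le1$.

Since $S_r1=1$, (K3) implies

$$
\|S_rf-f\|_\infty+r\|\Delta S_rf\|_\infty\le Cr^{\theta/2}[f]_\theta,\qquad r\|\Delta S_rf\|_\infty\le C\|f\|_\infty. \tag{2.1}
$$

### Local solutions

The diffusion matrix of (1.1) is triangular, with positive diagonal entries on $\{v>0\}$. Amann's theory [A, §14] and the maximum principle give a unique maximal classical solution on an interval $[0,T)$. If $T<\infty$, then either $\inf v=0$ or the solution is unbounded in $W^{1,q}(\Omega)$ for $q>n$. Set

$$a=\phi(v),\quad b(t)=\min a(t),\quad V(t)=\max v(t),\quad\mu(t)=\min v(t),\quad Q=V/\mu .$$

We have $\bar u(t)=m$ and $v(t)\le S_{t-s}v(s)$ for $s\le t$. In particular, $V$ is nonincreasing. Since $\frac d{dt}\int\ln v\ge-m|\Omega|$,

$$V(t)\ge e^{-m(t-s)}\mu(s)\qquad(s\le t). \tag{2.2}$$

### The potential

Let $\psi_0$ be the Neumann solution of $\Delta\psi_0=u_0-m$ with mean zero. Define

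$$\psi(t)=\psi_0+\int_0^tau\,ds,\qquad D(t)=\max\psi(t)-\min\psi(t).$$

Integrating the first equation in time and using elliptic regularity, we find $\psi(t)\in C^2(\overline\Omega)$ and

$$\Delta\psi=u-m,\qquad\partial_\nu\psi=0,\qquad\psi_t=au\ge0 .$$

For fixed $x\in\overline\Omega$, put $F(r,t)=S_r\psi(t)(x)+mr$. Then

$$F_r=S_ru(t)(x)\ge0,\qquad F_t=S_r(au)(t)(x). \tag{2.3}$$

Hence $(\min a)F_r\le F_t\le(\max a)F_r$. Integrating along characteristics gives, for $r\ge0$ and $s\le t$,

$$
F\Big(r+\int_s^t\min a,\ s\Big)\le F(r,t)\le F\Big(r+\int_s^t\max a,\ s\Big). \tag{2.4}
$$

We also have $S_r\psi-\bar\psi=-\int_r^\infty(S_\rho u-m)\,d\rho$, and $\psi\le S_1\psi+m$ by (2.3). So (K2) gives $C_0=C_0(\Omega,m)$ such that

$$
|S_r\psi-\bar\psi|\le C_0\ \ (r\ge1),\qquad\psi\le\bar\psi+C_0,\qquad\|\psi-\bar\psi\|_1\le2C_0|\Omega|. \tag{2.5}
$$

Since $\psi\ge\psi_0$, it follows that

$$D(t)\le C_0-\min\psi_0+m\int_0^t\max a(s)\,ds. \tag{2.6}$$

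## 3. A Harnack inequality for $v$ implies regularity

Suppose that

$$\max a(t)\le\Lambda b(t)\qquad(0\le t<T). \tag{3.1}$$

In the time variable $\tau(t)=\int_0^tb$, the first equation becomes

$$u_\tau=\Delta(Au),\qquad1\le A:=a/b\le\Lambda .$$

In this section, the time arguments $\tau$ and $\sigma$ refer to this variable.

**Lemma 4.** Under (3.1), $D$ is bounded on $[0,T)$, and there is $\beta\in(0,1)$ such that

$$\|S_ru(t)\|_\infty\le Cr^{\beta-1}\qquad(0<r\le1,\ 0\le t<T).$$

*Proof.* Fix $x$ and $\tau$. Let $L=\max\{L_0,\Lambda+1\}$ and

$$\omega(h)=F(h,\tau)-F(0,\tau)=\int_0^hS_ru(\tau)(x)\,dr .$$

For $0\le h\le\tau$, (2.4) gives

$$F(r+h,\tau-h)\le F(r,\tau)\le F(r+\Lambda h,\tau-h).$$

If $h>\tau$, then

$$\omega(h)\le F(Lh,0)-F(0,0)\le Lh\|u_0\|_\infty. \tag{3.2}$$

If $h\le\tau$, put $f(r)=S_ru(\tau-h)(x)$. Then

$$\omega(h)\le F(Lh,\tau-h)-F(h,\tau-h)=\int_h^{Lh}f, \tag{3.3}$$

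whereas

$$\omega(L^2h)-\omega(h)\ge F(L^2h,\tau-h)-F(Lh,\tau-h)=\int_{Lh}^{L^2h}f .$$

By (K1), $f(r)\le CL^{n/2}f(Lr)$. Thus $\omega(h)\le C_1\big(\omega(L^2h)-\omega(h)\big)$, with $C_1$ depending only on $\Omega$ and $\Lambda$. Choose $\beta\in(0,1)$ with $C_1/(1+C_1)\le L^{-2\beta}$. Combining the two cases gives

$$\frac{\omega(h)}{h^\beta}\le\max\Big\{\frac{\omega(L^2h)}{(L^2h)^\beta},\ L\|u_0\|_\infty\Big\}\qquad(0<h\le1).$$

For $1\le h\le L^2$, we have $\omega(h)\le C$ by (3.2), (3.3), (K2) and mass conservation. Iteration yields $\omega(h)\le Ch^\beta$ for $0<h\le L^2$, uniformly in $x$ and $\tau$.

By (K1), $S_ru\le CS_\rho u$ for $L_0r\le\rho\le2L_0r$. Averaging over $\rho$ gives

$$S_ru(\tau)(x)\le Cr^{-1}\omega(2L_0r)\le Cr^{\beta-1}.$$

Finally, $\psi(x,\tau)=F(1,\tau)-\omega(1)\ge\bar\psi(\tau)-C$. Together with (2.5), this bounds $D$. ∎

**Proposition 5.** Suppose that $Q\le H$ on $[0,T)$ and that $|\xi\phi'(\xi)|\le\kappa\phi(\xi)$ on the range of $v$. Then $T=\infty$, $D$ is bounded, and $u(t)$ is bounded in $C^\theta(\overline\Omega)$ for every $\theta\in(0,1)$. Moreover, $|\nabla v|\le Cv$ for $t\ge1$, and

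$$\|u(t)-u(s)\|_\infty\le C|\tau(t)-\tau(s)|^{1/4}. \tag{3.4}$$

*Proof.* **Step 1: Hölder continuity of $A$.** The hypothesis on $\phi$ gives

$$|\ln a(x,t)-\ln a(y,t)|\le\kappa|\ln v(x,t)-\ln v(y,t)|.$$

So (3.1) holds with $\Lambda=H^\kappa$, Lemma 4 applies, and

$$[A(t)]_\theta\le\Lambda\kappa\,[v(t)]_\theta/\mu(t).$$

Let $t_1=\min\{1,T/2\}$. On $[0,t_1]$, the right side is bounded for each $\theta<1$ by the local theory. For $t\ge t_1$, (2.2) gives $V(t-t_1)\le H^2e^m\mu(t)$. We apply (K4) to

$$v(t)=S_{t_1}v(t-t_1)-\int_0^{t_1}S_{r/2}S_{r/2}(uv)(t-r)\,dr$$

and obtain, for $0<\theta\le1$,

$$
\frac{[v(t)]_\theta}{\mu(t)}\le C+C\int_0^{t_1}r^{-\theta/2}\|S_{r/2}u(t-r)\|_\infty\,dr. \tag{3.5}
$$

By Lemma 4, this is bounded for $\theta=\beta$. Hence $\sup_t[A(t)]_\beta<\infty$.

**Step 2: boundedness of $u$.** Fix $x$, $r>0$ and $0\le\tau_0<\tau$. Set

$$\rho(\sigma)=r+\int_\sigma^\tau A(x,\sigma')\,d\sigma'\ \ge\ r+\tau-\sigma .$$

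Differentiating $S_{\rho(\sigma)}u(\sigma)(x)$ in $\sigma$ and integrating gives

$$
S_ru(\tau)(x)=S_{\rho(\tau_0)}u(\tau_0)(x)+\int_{\tau_0}^\tau\!\!\int_\Omega(\partial_rk)_{\rho(\sigma)}(x,y)\big(A(y,\sigma)-A(x,\sigma)\big)u(y,\sigma)\,dy\,d\sigma. \tag{3.6}
$$

Take $\tau_0=(\tau-h)_+$ with $0<h\le1$, use (K2) and (K3), and let $r\to0$. This yields

$$\|u(\tau)\|_\infty\le\|u_0\|_\infty+Ch^{-n/2}+Ch^{\beta/2}\sup_{\sigma\le\tau}\|u(\sigma)\|_\infty .$$

Fix $h$ so small that the last coefficient is at most $1/2$. Taking suprema over compact time intervals shows that $u$ is bounded on $\Omega\times[0,T)$.

The right side of (3.5) is now bounded for all $\theta\le1$. Thus $|\nabla v|\le Cv$ for $t\ge t_1$, and $\sup_t[A(t)]_\theta<\infty$ for all $\theta<1$.

**Step 3: Hölder continuity of $u$.** Let $0<\theta<\theta'<1$. Differentiate (3.6) in $r$, with $\tau_0=0$. By (2.1) and (K3),

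$$\|\Delta S_ru(\tau)\|_\infty\le Cr^{\theta'/2-1}[u_0]_{\theta'}+C\int_0^\tau(r+\tau-\sigma)^{\theta'/2-2}d\sigma\le Cr^{\theta'/2-1}.$$

Then (K4) gives $[\Delta S_ru]_\theta\le Cr^{(\theta'-\theta)/2-1}$. The identity $u=S_1u-\int_0^1\Delta S_ru\,dr$ yields the uniform $C^\theta$ bound.

Next, (2.1) with $\theta=2/3$ and $\partial_\tau S_ru=\Delta S_r(Au)$ give

$$\|u(\tau)-u(\sigma)\|_\infty\le Cr^{1/3}+Cr^{-1}|\tau-\sigma|\qquad(r>0).$$

The choice $r=|\tau-\sigma|^{3/4}$ proves (3.4).

**Step 4: continuation.** Suppose $T<\infty$. By (2.2) and $Q\le H$, the values of $v$ lie in a compact subset of $(0,\infty)$. By Step 3, $u$ is uniformly Hölder continuous on $\overline\Omega\times[0,T)$. Schauder estimates [LSU, Ch. IV] bound $v$, and hence $a$, in $C^{2+\theta,1+\theta/2}(\overline\Omega\times[T/2,T))$ for some $\theta>0$. Applied to

$$u_t=a\Delta u+2\nabla a\cdot\nabla u+(\Delta a)u,\qquad\partial_\nu u=0,$$

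they bound $u(t)$ in $C^2(\overline\Omega)$ near $T$. This contradicts the continuation criterion. ∎

## 4. Bounded motilities

**Lemma 6.** If $a$ and $D$ are bounded for $0\le t<T$, then so is $Q$.

*Proof.* Let $a\le K$ and $L=\max\{L_0,K+1\}$. Fix $s<T$ and consider $t\in[s,s+1]$ with $t<T$. By (2.3),

$$\frac d{dt'}F(L(t-t'),t')=-LF_r+F_t\le-S_{L(t-t')}u(t')(x).$$

Since $\psi(t)\ge\psi(s)$, integration gives

$$\int_s^tS_{L(t-t')}u(t')(x)\,dt'\le F(L(t-s),s)-F(0,t)\le D(s)+Lm .$$

Put $Z(t)=\int_s^tS_{t-t'}u(t')\,dt'$, so that $Z_t=\Delta Z+u$ and $Z(s)=0$. By (K1), $0\le Z\le B$, with $B$ independent of $s$.

Let $\varepsilon=1/(B+2)$ and $W=v^\varepsilon(1+Z)^{1-\varepsilon}$. This is a concave function of $(v,Z)$, so

$$W_t-\Delta W\ge uW\Big(-\varepsilon+\frac{1-\varepsilon}{1+Z}\Big)\ge0,\qquad\partial_\nu W=0.$$

Consequently,

$$(1+B)\,v(t)^\varepsilon\ge S_{t-s}\big(v(s)^\varepsilon\big). \tag{4.1}$$

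In particular, $\mu(t)\ge c\mu(s)$ and $Q(t)\le CQ(s)$.

If $s+1<T$, then (K2) and (4.1) also give

$$V(s+1)\le C\int v(s)\le CV(s)^{1-\varepsilon}\int v(s)^\varepsilon\le CV(s)^{1-\varepsilon}\mu(s+1)^\varepsilon .$$

Dividing by $\mu(s+1)$ and using $\mu(s+1)\ge c\mu(s)$, we get

$$Q(s+1)\le CQ(s)^{1-\varepsilon}.$$

This sublinear recursion bounds $Q$ at integer times, and hence at all times. ∎

**Proof of existence in Theorem 1.** Since $v\le V(0)$, $a$ is bounded. Suppose $T<\infty$. Then $D$ is bounded by (2.6), so $Q$ is bounded by Lemma 6. By (2.2), $\inf v>0$, so $\xi\phi'(\xi)/\phi(\xi)$ is bounded on the range of $v$. Proposition 5 gives $T=\infty$, a contradiction. ∎

Uniqueness among very weak solutions is proved in Section 7.

**Lemma 7.** For any $\phi$, there is $c=c(\Omega,m)>0$ such that

$$\frac d{dt}\|v\|_2\le-\frac{c}{1+D(t)}\|v\|_2 .$$

If $T=\infty$ and $D$ is bounded, then

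$$V(t)\le Ce^{-\delta(t-s)}V(s)\qquad(0\le s\le t), \tag{4.2}$$

where $C,\delta>0$ depend only on $\Omega$, $m$ and a bound for $D$.

*Proof.* We have $\|\nabla\psi\|_2^2=\int u(\bar\psi-\psi)\le m|\Omega|D$. Therefore

$$m\int v=\int uv+\int\nabla\psi\cdot\nabla v\le(m|\Omega|)^{1/2}\Big[\Big(\int uv^2\Big)^{1/2}+D^{1/2}\|\nabla v\|_2\Big].$$

By Poincaré's inequality,

$$\|v\|_2^2\le C(1+D)\int\big(|\nabla v|^2+uv^2\big)=-\frac C2(1+D)\frac d{dt}\|v\|_2^2 .$$

Estimate (4.2) follows because $V$ is nonincreasing and $V(t+1)\le C\|v(t)\|_2$. ∎

**Lemma 8.** Under (P$_\alpha$) with $\alpha>0$, $D$ is bounded on $[0,\infty)$. For fixed $u_0$, the bound is uniform over $\|v_0\|_\infty\le1$.

*Proof.* We already know that $T=\infty$. Let $Y(t)=1+\int_0^t\|v(s)\|_2^\alpha ds$. From (2.6), $a\le CV^\alpha$ and $V(t+1)\le C\|v(t)\|_2$, we get $1+D\le CY$. Lemma 7 then gives

$$Y''\le-c\,Y'/Y .$$

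Thus $Y'+c\ln Y$ is nonincreasing, and $Y\le\exp(\|v_0\|_2^\alpha/c)$. The constants depend on $v_0$ only through an upper bound for $V(0)$. ∎

**Proof of Theorem 2 for $\alpha\ge0$.** If $\alpha>0$, Lemma 8 bounds $D$. If $\alpha=0$, then $a$ lies between two positive constants, and Lemma 4 bounds $D$. In both cases Lemma 6 bounds $Q$. Condition (P$_\alpha$) gives $|\xi\phi'|\le\kappa\phi$ on $(0,V(0)]$. All assertions now follow from Proposition 5, (2.2) and (4.2). ∎

*Remark.* The space-time estimates of [W1] also extend to all $\alpha>0$. For $t\ge1$, we have $v^{\alpha-4}|\nabla v|^4\le Ce^{-\alpha\delta t}$ and

$$\frac d{dt}\int u^2+\int a|\nabla u|^2\le\int\frac{u^2|\nabla a|^2}a\le Ce^{-\alpha\delta t}.$$

Since $|\nabla(au)|^{4/3}\le|\nabla(au)|^2/a+a^2$, both $v^{\alpha-4}|\nabla v|^4$ and $|\nabla(au)|^{4/3}$ are integrable over $\Omega\times(0,\infty)$.

## 5. Singular motilities

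We prove Theorem 2 for $\alpha=-\gamma<0$. Put

$$G=v^{-\gamma},\qquad g(t)=\min G(t),\qquad N(t)=\max G(t),\qquad R=N/g=Q^\gamma .$$

Then $g=V^{-\gamma}$ is nondecreasing and $c_1G\le a\le c_2G$ for some $c_1,c_2>0$. By Proposition 5, (2.2) and Lemma 7, it suffices to bound $R$.

**Step 1: global existence.** We have $G_t-\Delta G\le\gamma uG$. Wherever $G\ge2/c_1$,

$$\psi_t-\Delta\psi=(a-1)u+m\ge\tfrac{c_1}2uG .$$

With $K=2\gamma/c_1$, it follows that

$$G(t)\le S_{t-s}G(s)+2/c_1+K\big(\psi(t)-\min\psi(s)\big)\qquad(s\le t). \tag{5.1}$$

Indeed, the left side minus the right side is negative at $t=s$ and satisfies the Neumann condition. Where it is positive, $G>2/c_1$, so it is a subsolution of the heat equation there. The maximum principle gives (5.1).

By (2.4),

$$\psi(t)\le\max\psi(s)+mc_2\int_s^tN. \tag{5.2}$$

Inserting this into (5.1) and applying Gronwall's lemma gives

$$N(t)\le C\big(N(s)+D(s)+1\big)e^{C(t-s)}. \tag{5.3}$$

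If $T$ were finite, $v$ would be bounded away from zero, and Proposition 5 would give a contradiction. So $T=\infty$.

**Step 2: a bound for $D$.** By (2.4) and (2.5),

$$\min\psi(t)\ge\bar\psi(s)-C_0\ge\max\psi(s)-2C_0\qquad\text{if }c_1\int_s^tg\ge1. \tag{5.4}$$

Given $t$, choose $s\ge0$ with $c_1\int_s^tg=1$. If there is no such $s$, take $s=0$ and use $\psi(t)\ge\psi_0$ instead of (5.4). In either case, (5.2) and $R\ge1$ give

$$D(t)\le C\max_{[0,t]}R. \tag{5.5}$$

Suppose now that $R$ is unbounded. Choose $t_k\to\infty$ with

$$R_k:=R(t_k)=\max_{[0,t_k]}R\to\infty .$$

For large $k$, let

$$s_k=t_k-1-\frac1{c_1g(0)},\qquad g_k=g(s_k),\qquad w=\frac v{V(s_k)} .$$

On $[s_k,t_k]$ we have $w\le1$ and $G=g_kw^{-\gamma}$. Also $g_k\ge g(0)>0$. All constants below are independent of $k$.

**Step 3: $w$ retains a fixed amount of mass.** By (5.3) and (5.5),

$$R_kg(t_k)=N(t_k)\le CR_kg_k .$$

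Hence $\max w(t_k)\ge c$. Since $w(t_k)\le S_1w(t_k-1)$, we get $\int w(t_k-1)\ge c_3>0$.

For $B>0$, we have $\frac d{dt}\int\ln(1+Bw)\ge-m|\Omega|$ and $w\ln(1+B)\le\ln(1+Bw)\le Bw$. Thus

$$B\int w(t_k)\ge c_3\ln(1+B)-m|\Omega|\ge1$$

for a sufficiently large fixed $B$. Since $\int w$ is nonincreasing,

$$\int w(t)\ge c_4>0\qquad(s_k\le t\le t_k). \tag{5.6}$$

**Step 4: contraction.** The set $\{w(t_k-1)\ge c_4/(2|\Omega|)\}$ has measure at least $c_4/2$, and $G(t_k-1)\le Cg_k$ on it. Everywhere, $G(t_k-1)\le R_kg(t_k)=N(t_k)$. By (K2), there is $\delta_0>0$ with

$$S_1G(t_k-1)\le(1-\delta_0)N(t_k)+Cg_k .$$

Use (5.1) on $[t_k-1,t_k]$, (5.4) on $[s_k,t_k-1]$, and (2.5). This gives

$$\delta_0R_kg_k\le\delta_0N(t_k)\le Cg_k+K\big(\bar\psi(t_k)-\bar\psi(s_k)\big). \tag{5.7}$$

**Step 5: the increment of $\bar\psi$.** Let $p=\max\{1,\gamma\}$ and $z=w^p$. On $[s_k,t_k]$,

$$0\le z\le1,\qquad\int z\ge c,\qquad az\le c_2g_k,\qquad E:=\Delta z-z_t\ge0,$$

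where the second bound follows from (5.6). Put

$$\varepsilon_k=\int_{s_k}^{t_k}\!\!\int E=\int z(s_k)-\int z(t_k)\le|\Omega| .$$

The equations for $\psi$ give the identity

$$\bar\psi'\int z=-\frac d{dt}\int(\psi-\bar\psi)z+\int auz+\int(u-m)z-\int(\psi-\bar\psi)E .$$

Integrate over $[s_k,t_k]$. The first term on the right is bounded by (2.5), the next two by mass conservation, and the last by (5.5). Since $\bar\psi'\ge0$, we obtain

$$\bar\psi(t_k)-\bar\psi(s_k)\le Cg_k+CR_k\varepsilon_k .$$

Together with (5.7), this yields

$$\delta_0\le C/R_k+C\varepsilon_k/g_k. \tag{5.8}$$

If $V(t)\to0$, then $g_k\to\infty$. Otherwise $V\ge V_\infty>0$, and

$$\varepsilon_k\le V_\infty^{-p}\Big(\int v^p(s_k)-\int v^p(t_k)\Big)\to0,$$

because $\int v^p$ is nonincreasing. In both cases the right side of (5.8) tends to zero. This contradiction bounds $R$ and completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

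**(a)** Since $b(t)\le Ce^{-\alpha\delta t}$, (3.4) gives a uniform limit $u_\infty$ with

$$\|u(t)-u_\infty\|_\infty\le Ce^{-\alpha\delta t/4}.$$

Interpolation with the uniform $C^{\theta'}$ bound, $\theta<\theta'<1$, gives exponential convergence in $C^\theta$.

Let $\mathcal H=-\Delta+u_\infty$ with Neumann conditions. Since $u_\infty\ge0$ has mean $m>0$, its principal eigenvalue $\lambda$ is positive. It is simple and has an eigenfunction $\varphi_1>0$ on $\overline\Omega$. With $\eta(s)=\int_s^\infty\|u(t)-u_\infty\|_\infty dt$, comparison gives

$$e^{-\eta(s)}e^{-(t-s)\mathcal H}v(s)\le v(t)\le e^{\eta(s)}e^{-(t-s)\mathcal H}v(s).$$

For fixed $s$, the spectral theorem and $L^2$–$L^\infty$ smoothing show that $e^{\lambda t}e^{-(t-s)\mathcal H}v(s)\to c_s\varphi_1$ uniformly, with $c_s>0$. Therefore

$$\liminf_{t\to\infty}\min\frac{e^{\lambda t}v(t)}{\varphi_1}\qquad\text{and}\qquad\limsup_{t\to\infty}\max\frac{e^{\lambda t}v(t)}{\varphi_1}$$

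are positive and finite, and differ by a factor of at most $e^{2\eta(s)}$. Letting $s\to\infty$ shows that they coincide.

For the last estimate, we use the testing argument of [L2]. The function $\chi=\psi(t)-\psi_0\ge0$ solves $\Delta\chi=u(t)-u_0$, so

$$\|u(t)-u_0\|_{(H^1)^*}^2\le\|\nabla\chi\|_2^2=\int(u_0-u(t))\chi\le\|u_0\|_\infty\int\chi\le C\int_0^tV^\alpha .$$

By Lemma 8 and (4.2), the right side is at most $CV(0)^\alpha$, uniformly for $V(0)\le1$. Now let $t\to\infty$.

**(b)** We first show that

$$\max a(t)/b(t)\to1. \tag{6.1}$$

For $\alpha=0$, this follows from $V(t)\to0$. For $\alpha=-\gamma<0$, it suffices to prove $Q(t)\to1$.

Take any $t_k\to\infty$, and set $w_k(t)=v(t_k+t)/V(t_k)$ and $u_k(t)=u(t_k+t)$ for $t\le0$. By Theorem 2 and (2.2), on compact time intervals the $w_k$ are bounded above, bounded away from zero, and uniformly Lipschitz in $x$. They solve heat equations with bounded right sides, so they are equicontinuous. Along a subsequence, $w_k\to w$ locally uniformly on $\overline\Omega\times(-\infty,0]$, and $u_k\to\hat u$ weakly-$*$ in $L^\infty$.

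Multiply the first equation by $V(t_k)^\gamma$, which tends to zero. Since $V(t_k)^\gamma\phi(V(t_k)w_k)$ converges to a positive multiple of $w^{-\gamma}$, we obtain $\Delta(w^{-\gamma}\hat u)=0$ in the very weak Neumann sense. Thus $\hat u=q(t)w^\gamma$ with $q\ge0$ locally bounded, and

$$w_t=\Delta w-q(t)w^{1+\gamma}.$$

Spatially constant solutions $y$ of this equation satisfy $(y^{-\gamma})'=\gamma q$. Compare $w$ with those starting from $\max w(s)$ and $\min w(s)$ at a time $s<0$. This gives

$$\operatorname{osc}\big(w(0)^{-\gamma}\big)\le\operatorname{osc}\big(w(s)^{-\gamma}\big)\le Ce^{\gamma\delta s},$$

where the last bound follows from (4.2) and the Harnack inequality. Letting $s\to-\infty$ shows that $w(0)$ is constant. Hence $Q(t)\to1$, and (6.1) holds.

By (6.1), the bound for $u$ and Poincaré's inequality,

$$\frac12\frac d{dt}\|\nabla\psi\|_2^2=-b\int(u-m)^2-\int(a-b)u(u-m)\le b\big(-c\|\nabla\psi\|_2^2+o(1)\big).$$

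Since $\alpha\le0$, $b$ is bounded away from zero. So $\nabla\psi\to0$ in $L^2$, that is, $u\to m$ in $(H^1)^*$. The uniform Hölder bounds upgrade this to convergence in $C^\theta$. ∎

## 7. Uniqueness of very weak solutions

We complete the proof of Theorem 1. Let $(\tilde u,\tilde v)$ be a very weak solution, and work on a fixed finite interval $(0,T_1)$; constants may now depend on $T_1$. There, $\tilde a=\phi(\tilde v)\le K$ for some $K$. Put

$$\tilde\psi(t)=\psi_0+\int_0^t\tilde a\tilde u\,ds\ge\psi_0,\qquad L=\max\{L_0,K+1\}.$$

Test the equations with products of functions of time and Neumann eigenfunctions. For almost every $t$, we find that $\tilde u$ has mean $m$, that $\Delta\tilde\psi=\tilde u-m$ in the very weak Neumann sense, and that

$$\tilde\psi(t)=S_{Lt}\psi_0+Lmt-\int_0^tS_{L(t-s)}\big((L-\tilde a)\tilde u\big)ds,\qquad\tilde v(t)=S_tv_0-\int_0^tS_{t-s}(\tilde u\tilde v)\,ds .$$

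The last two identities hold in $L^1(\Omega)$, because their two sides have the same eigenfunction coefficients.

**A lower bound for $\tilde v$.** The first identity, $\tilde\psi\ge\psi_0$ and (K1) give

$$\int_0^tS_{t-s}\tilde u(s)\,ds\le C .$$

Let $j\in C^2(\mathbb R)$ be concave with bounded derivative, and let $w(t)=S_tv_0+\int_0^tS_{t-s}f\,ds$. Then

$$j(w(t))\ge S_tj(v_0)+\int_0^tS_{t-s}\big(j'(w)f\big)ds .$$

For smooth $f$, this follows from the chain rule and the maximum principle. It extends to $f\in L^1(\Omega\times(0,T_1))$ by approximation. Apply it with $f=-\tilde u\tilde v$ and a function $j$ equal to $\ln(\cdot+\varepsilon)$ on $[0,\infty)$. We get

$$\ln(\tilde v(t)+\varepsilon)\ge\ln\min v_0-\int_0^tS_{t-s}\tilde u\,ds\ge-C .$$

Letting $\varepsilon\to0$ shows that $\tilde v\ge c>0$, and hence that $\tilde a\ge c>0$.

**Square integrability of $\tilde u$.** For $r>0$, the function $\Psi=S_r\tilde\psi$ is smooth in $x$ and absolutely continuous in $t$. With $U=S_r\tilde u$, it satisfies $\Delta\Psi=U-m$ and $cU\le\Psi_t\le KU$. Therefore

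$$\frac12\frac d{dt}\|\nabla\Psi\|_2^2=-\int(U-m)\Psi_t\le-c\int U^2+Km^2|\Omega| .$$

Integrating and letting $r\to0$ gives $\tilde u\in L^2(\Omega\times(0,T_1))$. By linear theory, $\tilde\psi$ and $\tilde v$ belong to $H^1(0,T_1;L^2)\cap L^2(0,T_1;H^2)$ and satisfy the Neumann condition.

**Comparison with the classical solution.** Let $d=\tilde u-u$ and $e=\tilde v-v$. Both $v$ and $\tilde v$ take values in a compact subset of $(0,\infty)$, so $|\tilde a-a|\le C|e|$. Since $u$ and $v$ are bounded and $\tilde u\ge0$,

$$
\begin{aligned}
\frac12\frac d{dt}\Big(\|\nabla(\tilde\psi-\psi)\|_2^2+\|e\|_2^2\Big)
&\le-\int\tilde a\,d^2-\int(\tilde a-a)u\,d-\int v\,d\,e\\
&\le-c\|d\|_2^2+C\|d\|_2\|e\|_2\le C\|e\|_2^2 .
\end{aligned}
$$

Gronwall's lemma gives $e=0$ and $\nabla\tilde\psi=\nabla\psi$. Hence $d=0$. ∎
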